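\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[One extra unknot and residual nilpotence]{One extra unknot makes any link group\\ residually torsion-free nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complement of every link $L\subset S^3$ contains an unknot $U$ such that $L\cup U$ is fibered and its group is residually torsion-free nilpotent. This group is then bi-orderable, and it is residually $p$ for every prime $p$. The proof uses a criterion for residual nilpotence of fibered $3$-manifold groups in terms of the multivariable Alexander polynomial. The criterion also determines which fibered links with absolutely irreducible Alexander polynomial have residually nilpotent groups.
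\end{abstract}

\maketitle

\section{Introduction}

For a link $L\subset S^3$, write $G(L)=\pi_1(S^3\setminus L)$. A group is \emph{residually torsion-free nilpotent} if each nontrivial element survives in a torsion-free nilpotent quotient. The terms \emph{residually nilpotent} and \emph{residually $p$} are defined likewise, using nilpotent groups and finite $p$-groups. Since the work of Milnor~\cite{Mi}, nilpotent quotients have been a basic source of link invariants, but it is not known in general when they see all of $G(L)$. For a nontrivial knot they never do, because they are all cyclic.

Bardakov and Mikhailov~\cite{BM} showed that the groups of the Whitehead link and the Borromean rings are residually nilpotent, and that every link is a sublink of one with residually nilpotent group. Kin and Rolfsen~\cite{KR} proved the analogous statement for bi-orderability, which is a consequence of residual torsion-free nilpotence. Cai, Clay and Rolfsen~\cite{CCR} obtained bi-orderability by adding only two components. This leaves open whether one added component suffices for bi-orderability, let alone for residual torsion-free nilpotence. We show that it does.

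\begin{theorem}\label{thm:main}
Let $L\subset S^3$ be a nonempty oriented link. There is an unknot $U\subset S^3\setminus L$ such that $L\cup U$ is a fibered link and $G(L\cup U)$ is residually torsion-free nilpotent.
\end{theorem}

In particular, every link with $n$ components is a sublink of a link with $n+1$ components whose group is bi-orderable and residually $p$ for all $p$; see~\cite{Gr} for the second implication. The number $n+1$ cannot be lowered, as the trefoil shows. The unknot $U$ also cannot be taken to be a braid axis in general: if $L$ is a nontrivial knot, the conclusion forces $\lk(L,U)=0$.

The proof has an algebraic half and a geometric half. For the first, we need the Alexander polynomial of a $3$-manifold.

\begin{definition}\label{def:anchored}
Let $Y$ be a compact, connected, orientable $3$-manifold. Put $H=H_1(Y;\Z)/\text{torsion}$ and $N=\ker(\pi_1Y\to H)$. The \emph{Alexander polynomial} $\Delta_Y\in\Z H$ is the order of the $\Z H$-module $H_1(N;\Z)$, that is, the greatest common divisor of the elements of its zeroth Fitting ideal. We view it as a Laurent polynomial in $b_1(Y)$ variables, and call it \emph{anchored} if each of its irreducible factors vanishes at $\one=(1,\dots,1)$.
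\end{definition}

For the exterior of a link $L$, this is the usual multivariable polynomial $\Delta_L$. The symbol $\doteq$ will denote equality up to a unit.

A fibered $3$-manifold group is known to be residually torsion-free nilpotent when the monodromy acts unipotently on the homology of the fiber, and residually $p$ when it does so modulo $p$; see~\cite{FR,Ko,AF}. Unipotence requires \emph{every} root of a one-variable polynomial to equal $1$. With two or more variables, it is enough that each irreducible component of the zero set pass through $\one$.

\begin{proposition}\label{prop:criterion}
Suppose that $Y$ fibers over the circle and that $b_1(Y)\geq 2$.
\begin{enumerate}
\item If $\Delta_Y$ is anchored, then $\pi_1Y$ is residually torsion-free nilpotent.
\item Let $p$ be prime and let $\mathfrak p$ be the maximal ideal of the ring of integers of $\overline\Q_p$. If each irreducible factor of $\Delta_Y$ over $\overline\Q_p$ has a zero whose coordinates all lie in $1+\mathfrak p$, then $\pi_1Y$ is residually $p$.
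\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:irreducible}
Let $L$ be a link with at least two components whose exterior fibers over the circle, and suppose that $\Delta_L$ is irreducible over $\C$.
\begin{enumerate}
\item If $L$ has at least three components, then $G(L)$ is residually torsion-free nilpotent.
\item If $L$ has two components, with linking number $\ell$, then $G(L)$ is residually $p$ if and only if $p\mid\ell$; it is residually nilpotent if and only if $\ell\neq\pm1$; and it is residually torsion-free nilpotent if and only if $\ell=0$.
\end{enumerate}
\end{corollary}

To prove Proposition~\ref{prop:criterion}, we study a free normal subgroup through the tensor powers of its abelianization. This idea appears in the work of Falk and Randell~\cite{FR} and of Perron and Rolfsen~\cite{PR}, where the subgroup is the fiber group. Johnson and Le~\cite{JL} apply it to an infinitely generated subgroup in order to construct bi-orderings.

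For the geometric half, we start from a theorem of Stallings~\cite{St}, which provides an unknot $U$ with $L\cup U$ fibered. We then alter the way $U$ twists around $L$, leaving both $U$ and $L$ unchanged. Blair, Kjuchukova and Pfaff~\cite{BKP} use this freedom to produce Coxeter quotients of $G(L\cup U)$. We use it to make $\Delta_{L\cup U}$ anchored.

Section~\ref{sec:criterion} contains the proofs of Proposition~\ref{prop:criterion} and Corollary~\ref{cor:irreducible}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:scope} we give further examples and discuss the limits of the method, and Section~\ref{sec:verse} is a short summary.

\section{Nilpotent Quotients of Fibered 3-Manifold Groups}\label{sec:criterion}

In this section we prove Proposition~\ref{prop:criterion} and Corollary~\ref{cor:irreducible} by constructing enough triangular representations.

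\subsection{Triangular Representations}
Let $G$ be a finitely generated group and let $N$ be a normal subgroup such that $H=G/N$ is free abelian. Fix a field $\F$ of characteristic zero and a subgroup $X\subset\Hom(H,\F^\times)$.

We call an $\F G$-module \emph{admissible} if it is finite-dimensional and each of its composition factors is one-dimensional, given by a character in $X$. Admissibility passes to submodules, quotients, extensions and tensor products. For $\chi\in X$, let $\mathfrak m_\chi\subset\F H$ be the corresponding maximal ideal. A finitely generated $\F H$-module is admissible exactly when it is annihilated by a finite product of ideals $\mathfrak m_\chi$ with $\chi\in X$.

\begin{lemma}\label{lem:reps}
Suppose that $N$ is free, and that every nonzero element of the $\F H$-module $A=H_1(N;\F)$ survives in an admissible quotient of $A$. Then every nontrivial element of $N$ acts nontrivially on some admissible $\F G$-module.
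\end{lemma}

\begin{proof}
Let $J$ be the augmentation ideal of $\F N$. It is a free right $\F N$-module on the elements $x-1$, where $x$ runs over a basis of $N$. Since $\F G$ is a free left $\F N$-module, we have $JW=\bigoplus_x(x-1)W$ for every left $\F N$-submodule $W\subset\F G$. It follows that $J^c/J^{c+1}\cong A^{\otimes c}$ for $c\geq0$. It also follows that, if $I\subset W$ are left ideals of $\F G$ with $JW\subset I$, then
\begin{equation}\label{eq:tensor}
A\otimes(W/I)\longrightarrow JW/JI,\qquad [x]\otimes w\longmapsto(x-1)w
\end{equation}
is an isomorphism. Because $g(x-1)w=(gxg^{-1}-1)gw$, it is an isomorphism of $\F H$-modules for the diagonal action on the left side.

Fix an admissible quotient $\pi\colon A\to\bar A$. We construct left ideals $I_0,I_1,\dots$ of $\F G$ such that:
\begin{enumerate}
\item[(i)] $\F G/I_c$ is admissible;
\item[(ii)] $J^{c+1}\subset I_c$;
\item[(iii)] the composite $J^c\to A^{\otimes c}\to\bar A^{\otimes c}$ vanishes on $J^c\cap I_c$.
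\end{enumerate}
Let $I_0$ be the augmentation ideal of $\F G$, and suppose that $I_c$ has been constructed. Put $W=I_c+J^c\F G$. This is a left ideal, and $JW\subset I_c$ by (ii), since $J^{c+1}\F G=\F G\,J^{c+1}$.

A left ideal of finite codimension in a finitely generated algebra is finitely generated. Hence $D=I_c/JI_c$ is a finitely generated $\F H$-module. By~\eqref{eq:tensor}, it contains
\[
B=JW/JI_c\cong A\otimes(W/I_c).
\]
The quotient $\bar A\otimes(W/I_c)$ of $B$ is admissible, so it is annihilated by a product $\mathfrak b$ of ideals $\mathfrak m_\chi$ with $\chi\in X$. The Artin--Rees lemma gives an $m$ with $\mathfrak b^mD\cap B\subset\mathfrak bB$. Let $I_{c+1}\subset I_c$ be the preimage of $\mathfrak b^mD$. Then (i) holds because $D/\mathfrak b^mD$ is admissible, and (ii) holds because $JI_c\subset I_{c+1}$.

To check (iii), let $\rho\colon A^{\otimes c}=J^c/J^{c+1}\to W/I_c$ be the natural linear map. By (iii) for $I_c$, the map $\pi^{\otimes c}$ factors linearly through $\rho$. Let $\xi\in J^{c+1}\cap I_{c+1}$, with class $[\xi]\in A\otimes A^{\otimes c}$. The image of $\xi$ in $B$ is $(\mathrm{id}\otimes\rho)[\xi]$, and it lies in $\mathfrak b^mD\cap B\subset\mathfrak bB$. Therefore $(\pi\otimes\rho)[\xi]=0$, and so $\pi^{\otimes(c+1)}[\xi]=0$. This completes the induction.

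Now let $g\in N$ be nontrivial. By the Magnus embedding, $g-1\in J^c\setminus J^{c+1}$ for some $c\geq1$. The class of $g-1$ lies in $A_0^{\otimes c}$ for a finite-dimensional subspace $A_0\subset A$. The hypothesis lets us choose $\pi$ to be injective on $A_0$. Then $g-1\notin I_c$ by (iii), so $g$ acts nontrivially on $\F G/I_c$.
\end{proof}

\subsection{The Alexander Module}
Let $Y$ be as in Proposition~\ref{prop:criterion}, with connected fiber $F$. Put $G=\pi_1Y$, and take $H$ and $N$ as in Definition~\ref{def:anchored}. Let $\varphi\colon H\to\Z$ be the class of the fibration, put $H_0=\ker\varphi$, and choose $t\in H$ with $\varphi(t)=1$.

\begin{lemma}\label{lem:module}
In this situation the following hold.
\begin{enumerate}
\item The group $N$ is free.
\item Write an irreducible factor $f\in\Z H$ of $\Delta_Y$ as a Laurent polynomial in $t$ over $\Z H_0$. Then $f$ involves at least two powers of $t$, and its top and bottom coefficients are units.
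\item Suppose that each irreducible factor of $\Delta_Y$ in $\F H$ lies in $\mathfrak m_\chi$ for some $\chi\in X$. Then every nonzero element of $A=H_1(N;\F)$ survives in an admissible quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
The cover of $Y$ with group $N$ is $\widetilde F\times\mathbb R$, where $\widetilde F\to F$ is a regular cover with deck group $H_0$. Since $b_1(Y)\geq2$, the group $H_0$ is infinite and $\widetilde F$ is noncompact. This proves (1). It also shows that the cover has no homology above degree one, and that $H_1(N;\Z)$ is finitely generated over $\Z H_0$.

By the Cayley--Hamilton theorem, $H_1(N;\Z)$ is annihilated by a monic polynomial in $t$ over $\Z H_0$, and also by a monic polynomial in $t^{-1}$. In particular, it is a torsion module. The prime ideal $(f)$ contains the Fitting ideal, hence the annihilator, so $f$ divides both polynomials. Its extreme coefficients are therefore units. Since $f$ is not a unit, (2) follows.

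For (3), let $\mathfrak m_1\subset\F H$ be the augmentation ideal, and let $\mathfrak q\neq\mathfrak m_1$ be an associated prime of $A$. Give $Y$ a handle decomposition with one $3$-handle if $Y$ is closed and none otherwise. The chain complex of the cover, with coefficients in $\F$, gives an exact sequence
\[
0\to C_3\to C_2\to C_1\to A'\to0,\qquad A\subset A'.
\]
If $Y$ is closed, the entries of the map $C_3\to C_2$ generate $\mathfrak m_1$, so this map splits after localizing at $\mathfrak q$. In either case, $A'_{\mathfrak q}$ has projective dimension at most one. Its depth is zero, so the Auslander--Buchsbaum formula shows that $\mathfrak q$ has height at most one. As $A$ is torsion, $\mathfrak q$ is generated by an irreducible polynomial. This polynomial divides every element of the Fitting ideal, and hence divides $\Delta_Y$.

Thus each of the finitely many associated primes of $A$ lies in some $\mathfrak m_\chi$ with $\chi\in X$. Let $\mathfrak a$ be the product of these maximal ideals. By Krull's intersection theorem, an element of $\bigcap_j\mathfrak a^jA$ is annihilated by some element of $1+\mathfrak a$. No associated prime meets $1+\mathfrak a$, so the intersection is zero. The modules $A/\mathfrak a^jA$ are the required quotients.
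\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Elements outside $N$ survive in the free abelian group $H$, so we need only consider a nontrivial $g\in N$.

For (1), take $\F=\Q$ and $X=\{1\}$. By Lemmas~\ref{lem:reps} and~\ref{lem:module}, $g$ survives in a group of unipotent triangular matrices over $\Q$. Such a group is torsion-free and nilpotent.

For (2), take $\F=\overline\Q_p$ and $X=\Hom(H,1+\mathfrak p)$. Now $g$ survives in a finitely generated group of upper triangular matrices with diagonal entries in $1+\mathfrak p$. All entries lie in one finite extension of $\Q_p$. After conjugation by a diagonal matrix, the generators are congruent to the identity modulo $\mathfrak p$. The group then lies in a principal congruence subgroup, which is a pro-$p$ group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irreducible}]
Put $\delta=\Delta_L(\one)$. By the Torres formula~\cite{To}, $\delta=0$ if $L$ has at least three components, and $\delta=\pm\ell$ if it has two. When $\delta=0$, Proposition~\ref{prop:criterion}(1) applies.

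Suppose that $p\mid\delta$. Sending $H_0$ to $1$ turns $\Delta_L$ into a Laurent polynomial in $t$ with extreme coefficients $\pm1$, by Lemma~\ref{lem:module}(2). Its roots $\tau_i\in\overline\Q_p$ are integral, and $\prod(1-\tau_i)=\pm\delta$. So some $\tau_i$ lies in $1+\mathfrak p$. Since $\Delta_L$ is absolutely irreducible, Proposition~\ref{prop:criterion}(2) applies.

For the converse statements, let $L$ have two components and put $G=G(L)$. The group $G$ is nonabelian because $\Delta_L$ is not a unit, and $[G,G]/[G,[G,G]]\cong\Z/\ell$ by~\cite{Mi}. So every nilpotent quotient of $G$ is abelian if $\ell=\pm1$, and every finite $p$-quotient is abelian if $p\nmid\ell$. If $\ell\neq0$, then $G$ fails to be residually $p$ for some $p$, and so it is not residually torsion-free nilpotent.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Section~\ref{sec:chains} introduces the operation that we perform on fiber surfaces. Section~\ref{sec:bound} restricts the factors of the Alexander polynomial that do not vanish at $\one$. The construction is carried out in Section~\ref{sec:construction}.

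\subsection{Chains of Bands}\label{sec:chains}
Let $L=L_1\cup\dots\cup L_n$, let $U$ be an unknot, and let $F$ be a connected Seifert surface for $L\cup U$, with Seifert form $V$. The classes $[L_1],\dots,[L_n]$ are a basis for the radical $R\subset H_1(F)$ of the intersection form $V-V^T$, and this form is unimodular on $H_1(F)/R$. The restriction of $V$ to $R$ is the symmetric matrix $S$ with
\[
S_{ij}=\lk(L_i,L_j)\quad(i\neq j),\qquad S_{ii}=-\lk(L_i,U)-\sum_{j\neq i}\lk(L_i,L_j).
\]
Let $S'$ be obtained from $S$ by deleting the first row and column. If $n=1$, we set $\det S'=1$.

An \emph{arc class} is a homomorphism $a\colon H_1(F)\to\Z$ with $a[L_1]=1$ and $a[L_i]=0$ for $i\geq2$. Intersection with a suitably oriented embedded arc joining $U$ to $L_1$ is an arc class. Every arc class arises in this way. Indeed, any two differ by intersection with a closed curve, and pushing the boundary component $U$ around a loop adds the class of that loop to the arc.

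Regard $a$ as a column vector, and put
\[
z=s-s^{-1},\qquad M=sV-s^{-1}V^T,\qquad \nabla=\det M,\qquad \nabla_a=a^T\adj(M)\,a.
\]
Here $\nabla_a$ is the determinant of the restriction of $M$ to $\ker a$. Both $\nabla$ and $\nabla_a$ are polynomials in $z$, and each is either even or odd. We have $M=zV+s^{-1}(V-V^T)$. Dividing the rows that correspond to the radical by $z$ and then setting $s=1$, we obtain
\begin{equation}\label{eq:lowest}
\nabla=z^n\bigl(\det S+O(z^2)\bigr),\qquad \nabla_a=z^{n-1}\bigl(\det S'+O(z^2)\bigr).
\end{equation}

\begin{definition}\label{def:chain}
Let $\alpha\subset F$ be an arc joining $U$ to $L_1$, and let $\e_1,\dots,\e_{2r}$ be integers. Plumb onto $F$, along $\alpha$, an unknotted annulus whose core $e_1$ has self-linking $\e_1$. This adds a band to $F$. Along the co-core of that band, plumb an annulus whose core $e_2$ has self-linking $\e_2$, and continue in this way. We call the result a \emph{chain} of type $(\e_1,\dots,\e_{2r})$ along $\alpha$. The chain is \emph{balanced} if $\e_2+\e_4+\dots+\e_{2r}=0$. The \emph{short chain of sign} $\e=\pm1$ is the balanced chain of type $(1,1,\e,-1)$.
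\end{definition}

The first band merges $U$ with $L_1$, and the second separates them again. We keep the names $U$ and $L_1$ for the resulting components. The second band divides the first into two halves, one with both edges on $U$ and the other with both edges on $L_1$. We place the twisting of the first band in the latter half. The co-core of the second band joins $U$ to $L_1$, so the same description applies to each later pair of bands.

With suitable choices of sides and orientations, the new Seifert form extends $V$ by
\begin{equation}\label{eq:seifert}
V(v,e_1)=a(v)\quad(v\in H_1(F)),\qquad V(e_i,e_i)=\e_i,\qquad V(e_i,e_{i+1})=1,
\end{equation}
where $a$ is the class of $\alpha$. All other new entries are zero.

\begin{lemma}\label{lem:chain}
Adding a chain has the following effects.
\begin{enumerate}
\item The link type of $L$ is unchanged, and $U$ remains unknotted.
\item The entry $S_{11}$ increases by $\e_2+\e_4+\dots+\e_{2r}$, and the other entries of $S$ are unchanged.
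\item If $F$ is a fiber surface and all $\e_i=\pm1$, then the new surface is a fiber surface.
\item The short chain of sign $\e$ replaces $\nabla$ by
\[
(1-\e z^2-\e z^4)\,\nabla-\e z^3\,\nabla_a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A ball around $\alpha$ meets the link in a trivial tangle, with one strand on $U$ and one on $L_1$. The chain replaces it by a rational tangle whose strands join the same pairs of endpoints. Each strand of a rational tangle is unknotted once the other is deleted, which gives (1).

The new class of $L_1$ is $[L_1]+e_2+e_4+\dots+e_{2r}$, so (2) follows from~\eqref{eq:seifert}. Statement (3) is Stallings' theorem that plumbing a Hopf band onto a fiber surface gives a fiber surface~\cite{St}.

For (4), the new block of $M$ is tridiagonal, with diagonal $(z,z,\e z,-z)$. Its determinant is $P=1-\e z^2-\e z^4$, and its minor on $e_2,e_3,e_4$ is $Q=-\e z^3$. Eliminating $e_2,e_3,e_4$ leaves the matrix
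\begin{equation}\label{eq:bordered}
\begin{pmatrix}M&sa\\-s^{-1}a^T&P/Q\end{pmatrix}.
\end{equation}
Hence the new determinant is $P\nabla+Q\nabla_a$.
\end{proof}

Now suppose that $F$ is a fiber surface, so that $\det V=\pm1$. Let $\nu(F)$ be the largest nullity of $M(s)$, taken over all $s\in\C^\times$ with $s^2\neq1$.

\begin{lemma}\label{lem:nullity}
There is an arc class $a$ such that a short chain of either sign, along any arc in the class $a$, lowers the nullity of $M(s)$ by one for every $s$ with $s^2\neq1$ and $\det M(s)=0$. The new surface $F'$ satisfies $\nu(F')\leq\max\{\nu(F)-1,1\}$.
\end{lemma}

\begin{proof}
There are finitely many such $s$. For each of them, choose one nonzero vector in the left kernel of $M(s)$ and one in the right kernel. None of these vectors lies in $R\otimes\C$, because $M(s)v=zVv\neq0$ and $v^TM(s)=zv^TV\neq0$ for nonzero $v\in R\otimes\C$. So for each chosen vector $v$, the function $a\mapsto a(v)$ is a nonconstant affine function on the lattice of arc classes. Choose $a$ so that none of these functions vanishes.

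Then $a$ lies in neither the row space nor the column space of $M(s)$. Since $Q\neq0$ at $s$, the matrix~\eqref{eq:bordered} is defined and has the same nullity as the matrix of $F'$. Its rank exceeds that of $M(s)$ by two, so the nullity drops by one. Where $M(s)$ is invertible, the matrix~\eqref{eq:bordered} has nullity at most one.
\end{proof}

\subsection{Factors that Miss the Identity}\label{sec:bound}
For a nonzero integral Laurent polynomial $f$, let $f_0$ be the product, with multiplicity, of its irreducible factors that do not vanish at $\one$. Put $c(f)=|f_0(\one)|$. Then $c$ is multiplicative. Moreover, if $f'\neq0$ is obtained from $f$ by setting one variable equal to $1$, then $c(f)$ divides $c(f')$. We will bound $c(\Delta_{L\cup U})$ independently of the arcs along which balanced chains are added.

We use Conway's potential function $\Omega$, which has the following properties~\cite{Ha}.
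\begin{itemize}
\item For a link with at least two components, $\Omega(x_1,\dots,x_m)\doteq\Delta(x_1^2,\dots,x_m^2)$. For the unknot, $\Omega=1/(x-x^{-1})$.
\item At a crossing of two strands with the same variable $x$, we have $\Omega_+-\Omega_-=(x-x^{-1})\Omega_0$.
\item (Torres formula.) Setting the variable of one component equal to $1$ gives $w-w^{-1}$ times the potential function of the remaining link. Here $w=\prod x_j^{l_j}$, and the $l_j$ are the linking numbers of that component with the others.
\end{itemize}
Give $L_1$ the variable $x$ and $U$ the variable $y$. If $\lk(L_1,U)=0$, then $\Omega_{L_1\cup U}(1,y)=0$, and we define the Laurent polynomial
\[
E(y)=(y-y^{-1})\left.\frac{\Omega_{L_1\cup U}(x,y)}{x-x^{-1}}\right|_{x=1}.
\]
This is a version of the $\eta$-function of Kojima and Yamasaki~\cite{KY}.

\begin{lemma}\label{lem:E}
Suppose that $\lk(L_1,U)=0$. A balanced chain of type $(\e_1,\dots,\e_{2r})$ changes $E$ by
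\[
\pm\sum_{i=1}^r\e_{2i-1}\bigl(y^{d_i}-y^{-d_i}\bigr)^2,\qquad\text{where } d_i=\e_{2i}+\e_{2i+2}+\dots+\e_{2r}.
\]
The overall sign is universal. In particular, the change does not depend on the arc.
\end{lemma}

\begin{proof}
Suppose first that all $\e_{2i-1}$ are zero. The continued fraction of the rational tangle then collapses to the integer $\pm2d_1$. Since $d_1=0$, the link is unchanged.

Increasing $\e_{2i-1}$ by one is a crossing change of $L_1$ with itself, always of the same sign. Smoothing this crossing cuts the corresponding band and splits $L_1$ into two components. One of them represents the class $e_{2i}+e_{2i+2}+\dots+e_{2r}$. Since $[U]=-\sum_j[L_j]$, equation~\eqref{eq:seifert} shows that its linking number with $U$ is $-d_i$. The other component therefore has linking number $d_i$ with $U$. Two applications of the Torres formula give
\[
\Omega_0(1,1,y)=-\frac{(y^{d_i}-y^{-d_i})^2}{y-y^{-1}},
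\]
and the skein relation completes the proof.
\end{proof}

\begin{lemma}\label{lem:bound}
Suppose that $\det S'\neq0$. If $\lk(L_1,U)=0$, suppose also that $E\neq0$. Then $\Delta_{L\cup U}\neq0$, and $c(\Delta_{L\cup U})$ is bounded by a constant that depends only on $S$ and, when $\lk(L_1,U)=0$, on $E$.
\end{lemma}

\begin{proof}
Put $\ell=\lk(L_1,U)$. If $\ell\neq0$, then $\Delta_{L_1\cup U}(1,y)\doteq(y^\ell-1)/(y-1)$, so $c(\Delta_{L_1\cup U})$ divides $\ell$. If $\ell=0$, write $\Delta_{L_1\cup U}=(x-1)\Delta_1$. The polynomial $\Delta_1(1,y)$ is nonzero, and $E$ determines it up to a unit. Also $c(\Delta_{L_1\cup U})=c(\Delta_1)$ divides $c(\Delta_1(1,y))$. This proves the lemma for $L_1\cup U$.

Every nonempty subset of $\{L_2,\dots,L_n\}$ contains a component that has nonzero linking number with some component of $L\cup U$ outside the subset. Otherwise, the indicator vector of the subset would lie in the kernel of $S'$. We may therefore renumber $L_2,\dots,L_n$ so that each $L_j$ has nonzero linking number with one of $U,L_1,\dots,L_{j-1}$.

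Set the variable of $L_j$ equal to $1$ in the Alexander polynomial of $L_1\cup\dots\cup L_j\cup U$. By the Torres formula, the result is $w_j-1$ times the polynomial of $L_1\cup\dots\cup L_{j-1}\cup U$, where $w_j\neq1$ is a monomial determined by $S$. By induction, $\Delta_{L\cup U}\neq0$, and $c(\Delta_{L\cup U})$ divides $c(\Delta_{L_1\cup U})\prod_{j\geq2}c(w_j-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:construction}
Stallings~\cite{St} proved that, for any oriented link $L$, there is an unknot $U$ such that $L\cup U$ is fibered. Let $F$ be the fiber surface. We modify $F$ by chains of Hopf bands, keeping the same notation after each modification. By Lemma~\ref{lem:chain}, the boundary is always a fibered link made up of $L$ and an unknot. By Proposition~\ref{prop:criterion}(1), it suffices to make its Alexander polynomial anchored.

\smallskip
\emph{Step one.} Chains of type $(1,\pm1)$ along arcs from $U$ to $L_j$ allow us to give $S_{jj}$ any value, without changing the rest of $S$. Choose $S_{nn},\dots,S_{22}$ in turn so that, for each $j\geq2$, the principal minor on the indices $j,\dots,n$ equals $1$. This is possible because each such minor is an affine function of $S_{jj}$ whose slope is the preceding minor. Then choose $S_{11}$ in the same way to obtain
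\[
\det S'=1,\qquad\det S=0.
\]
All later chains will be balanced, so $S$ does not change again.

\smallskip
\emph{Step two.} If $\lk(L_1,U)\neq0$, we skip this step. Otherwise, choose $m\geq2$ such that every exponent in $E$ is smaller than $2m$. Add a chain of $4m$ Hopf bands whose even-numbered signs are $+1$, repeated $m$ times, followed by $-1$, repeated $m$ times. In the notation of Lemma~\ref{lem:E}, we have $|d_i|\leq m$, with equality only for $i=m+1$. So $E$ acquires a term $\pm y^{2m}$. A short chain has $|d_i|\leq1$ and cannot cancel this term. From now on we add only short chains, so $E$ remains nonzero.

\smallskip
\emph{Step three.} By~\eqref{eq:lowest}, we can write
\[
\nabla=z^{n+2}\bigl(\gamma+O(z^2)\bigr),\qquad\nabla_a=z^{n-1}\bigl(1+O(z^2)\bigr),
\]
with $\gamma\in\Z$. By Lemma~\ref{lem:chain}(4), a short chain of sign $\e$ replaces $\gamma$ by $\gamma-\e$. Add short chains, along arcs given by Lemma~\ref{lem:nullity}, until $\nu(F)\leq1$. Continue to do so, with suitable signs, until also $\gamma=1$.

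\smallskip
\emph{Step four.} It remains to choose one more short chain. Since $\det S'=1$, there is a class $u\in[L_1]+\langle[L_2],\dots,[L_n]\rangle$ that is $V$-orthogonal to $[L_2],\dots,[L_n]$. Since $\det S=0$, it is orthogonal to all of $R$. Put $\lambda=V(u,\cdot)=V(\cdot,u)$. Then $\lambda$ vanishes on $R$, and
\[
Mu=z\lambda,\qquad u^TM=z\lambda^T.
\]
Let $a$ be given by Lemma~\ref{lem:nullity}. For each $k\in\Z$, the homomorphism $a+k\lambda$ is an arc class. Using $a(u)=1$ and $\lambda(u)=0$, we find
\[
(a+k\lambda)^TM^{-1}(a+k\lambda)=a^TM^{-1}a+\frac{2k}{z}.
\]
Hence $\nabla_{a+k\lambda}=\nabla_a+2k\nabla/z$.

Add a short chain of sign $+1$ along an arc in the class $a+k\lambda$. Call the resulting link $L\cup U_k$, and let $\nabla^{(k)}$ be the new value of $\nabla$. By Lemma~\ref{lem:chain}(4),
\[
\nabla^{(k)}=\nabla^{(0)}-2kz^2\,\nabla .
\]
The chain reduces $\gamma$ to zero. We can therefore write
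\[
\nabla^{(0)}=z^{n+4}\Theta_0,\qquad\nabla=z^{n+2}\Theta_1,\qquad\nabla^{(k)}=z^{n+4}(\Theta_0-2k\Theta_1),
\]
where $\Theta_0,\Theta_1\in\Z[z^2]$ and $\Theta_1(0)=1$. Both surfaces are fibers, so $\Theta_0$ and $\Theta_1$ have leading coefficient $\pm1$. Their degrees in $z^2$ are $d$ and $d-1$, for some $d\geq1$.

The polynomials $\Theta_0$ and $\Theta_1$ have no common root. Indeed, $z=0$ is not a root of $\Theta_1$. At a nonzero root of $\nabla$, the matrix $M$ has nullity one, so $\nabla^{(0)}$ does not vanish there, by Lemma~\ref{lem:nullity}.

Put $t=s^2$, so that $z^2=t-2+t^{-1}$, and let $\theta_i=t^d\Theta_i\in\Z[t]$. Then $\theta_0$ has degree $2d$ and extreme coefficients $\pm1$, while $\theta_1$ has degree $2d-1$ and is divisible by $t$. The two are coprime. So $\theta_0-2k\theta_1$, being linear in $k$, is irreducible in $\Q[t,k]$. By Hilbert's irreducibility theorem~\cite[Chapter~9]{La}, there are infinitely many integers $k$ for which
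\[
\theta^{(k)}=\theta_0-2k\theta_1
\]
is irreducible in $\Q[t]$. Note that $\theta^{(k)}(1)=\Theta_0(0)-2k$.

\smallskip
\emph{Step five.} The matrix $S$ of $L\cup U_k$ does not depend on $k$. When $\lk(L_1,U)=0$, neither does $E$, by Lemma~\ref{lem:E}. So Lemma~\ref{lem:bound} gives a constant $C$ with $c(\Delta_{L\cup U_k})\leq C$ for all $k$. Choose $k$ such that $\theta^{(k)}$ is irreducible and $|\theta^{(k)}(1)|>C$. We claim that $\Delta=\Delta_{L\cup U_k}$ is anchored.

The standard relation between the multivariable polynomial and the Seifert form (see~\cite{Hi}) gives
\[
(t-1)\,\Delta(t,\dots,t)\doteq(t-1)^{n+4}\,\theta^{(k)}(t).
\]
Suppose that $f$ is an irreducible factor of $\Delta$ with $f(\one)\neq0$. Then $f(t,\dots,t)$ is prime to $t-1$, so it divides $\theta^{(k)}$. The class of the fibration sends every meridian to $1$. Hence Lemma~\ref{lem:module}(2) shows that $f(t,\dots,t)$ has extreme coefficients $\pm1$ and is not a unit. It follows that $f(t,\dots,t)\doteq\theta^{(k)}$, and so
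\[
c(\Delta)\geq|f(\one)|=|\theta^{(k)}(1)|>C.
\]
This is a contradiction. Thus $\Delta$ is anchored, and $G(L\cup U_k)$ is residually torsion-free nilpotent. \qed

\begin{remark}
Infinitely many values of $k$ work, and the links $L\cup U_k$ have distinct Conway polynomials. So there are infinitely many choices of $U$ in Theorem~\ref{thm:main}.
\end{remark}

\section{Scope of the Criterion}\label{sec:scope}

\subsection{Comparison with unipotent monodromy}
The monodromy of $L\cup U_k$ has characteristic polynomial $(t-1)^{n+4}\theta^{(k)}$, up to sign, where $\theta^{(k)}$ is irreducible and does not vanish at $1$. It is therefore not unipotent, and the one-variable criterion for residual torsion-free nilpotence does not apply to this fibration.

For a single prime $p$, the one-variable criterion does give an analogue of Theorem~\ref{thm:main}. Present $L$ as a closed braid in which the number of strands of each component is a power of $p$, and add the axis. The monodromy of the resulting punctured disk bundle is unipotent modulo $p$, so the group is residually $p$. If $L$ is a nontrivial knot, however, the linking number with the axis is nonzero. Every torsion-free nilpotent quotient is then abelian.

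\subsection{Further examples}
The exterior of the alternating three-component chain link is the magic manifold. It fibers over the circle, and its Alexander polynomial is
\[
x_1x_2+x_2x_3+x_3x_1-x_1-x_2-x_3 .
\]
This polynomial is linear in $x_1$, with coprime coefficients, so it is irreducible. By Corollary~\ref{cor:irreducible}, the group of the magic manifold is residually torsion-free nilpotent. This strengthens the theorem of Cai, Clay and Rolfsen~\cite{CCR} that it is bi-orderable.

A closed orientable $3$-manifold with $b_1\geq4$ has $\Delta_Y(\one)=0$; see~\cite{Tu}. If such a manifold fibers and $\Delta_Y$ is irreducible over $\Q$, then Proposition~\ref{prop:criterion} shows that its group is residually torsion-free nilpotent.

\subsection{Limits of the method}
The fibering hypothesis in Proposition~\ref{prop:criterion} cannot simply be omitted. Tying a nontrivial local knot with Alexander polynomial $1$ into a link preserves $\Delta_L$. The new group contains the group of that knot, so it is not residually nilpotent. We make no claim about the converse of Proposition~\ref{prop:criterion} for reducible polynomials, and we have not shown that $L\cup U$ can be chosen to be hyperbolic.

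\section{Ringing Off}\label{sec:verse}

\noindent\emph{A link said, ``My group is opaque;}\\
\emph{It has loops that no quotient can shake.''}\\
\emph{Thread a single ring through,}\\
\emph{Twist a Hopf band or two,}\\
\emph{And each loop leaves a nilpotent wake.}

\end{document}
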